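\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Lower bounds for the Erd\H{o}s--Rothschild problem\\ on edges in triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\avg}{\operatorname{avg}}

\begin{document}
\maketitle

\begin{abstract}
  Let $h(n,c)$ be the smallest possible booksize of an $n$-vertex
  graph with at least $cn^2$ edges, all of which lie in triangles. For
  fixed $c<1/4$, the best known lower bound on this function of
  Erd\H{o}s and Rothschild has been $2^{\Omega(\log^* n)}$, which
  comes from Fox's bound in the triangle removal lemma. We prove that
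  $h(n,c) \geq (\log^* n)^{(1-o(1))\log^* n}$. We also consider graphs
  with $n^2/4-fn$ edges. We show that the smallest booksize has order
  $n/\sqrt{f}$ for $f$ up to $n^{3/4}$, extending results of
  Bollob\'as and Nikiforov and of Potechin, and that it is
  polynomially smaller than this once $f \geq n^{4/5+\delta}$.
\end{abstract}

\section{Introduction}

The \emph{booksize}\/ of a graph is the largest number of triangles
that contain one edge. By a theorem of Edwards \cite{Ed} and of
Khad\v{z}iivanov and Nikiforov \cite{KN}, more than $n^2/4$ edges on
$n$ vertices force a booksize of at least $n/6$. With fewer edges the
graph may be bipartite, so a further hypothesis is needed. Erd\H{o}s
and Rothschild \cite{E87} proposed the hypothesis that every edge lies
in a triangle. Write $h(n,c)$ for the minimum booksize of an
$n$-vertex graph with this property and at least $cn^2$ edges. Their
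problem is to estimate $h(n,c)$ for fixed $0<c<1/4$.

Erd\H{o}s asked whether $h(n,c)$ is at least a power of $n$. Fox and
Loh \cite{FL} showed that it is not, by constructing graphs which give
$h(n,c) \leq n^{O(1/\log\log n)}$. Alon, Moitra and Sudakov \cite{AMS}
then adapted the construction to obtain nearly complete graphs that
decompose into very large induced matchings.

The known lower bounds for fixed $c$ come from regularity and the
triangle removal lemma of Ruzsa and Szemer\'edi \cite{RSz}.
Szemer\'edi observed that $h(n,c) \to \infty$. Fox \cite{F} proved the
removal lemma with a tower of logarithmic height (see also \cite{MS}),
and it was noted in \cite{FL} that this gives $h(n,c) \geq
2^{\Omega(\log^* n)}$. To our knowledge, that bound has not been
improved since. The deduction makes little use of the fact that $c$ is
a constant, and gives the same bound for graphs whose density is about
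$1/h(n,c)$. We exploit the constant density to obtain a bound which
grows faster than any exponential in $\log^* n$.

\begin{theorem}
  \label{thm:main}
  For every fixed $0<c<1/4$,\footnote{Logarithms are natural, and
    $\log^* x$ is the number of times that $\log$ must be applied to
    $x$ to reach a number which is at most $1$.}
  \begin{displaymath}
    h(n,c) \geq (\log^* n)^{(1-o(1))\log^* n} \,.
  \end{displaymath}
\end{theorem}

Equivalently, the order of such a graph with booksize $h$ is bounded
by a tower of height $O(\log h/\log\log h)$, where the removal lemma
gives height $O(\log h)$. This falls well short of determining
$h(n,c)$. The tower is lowered but not removed, and we do not decide
even whether $h(n,c)$ is at least of order $\log n$.

Erd\H{o}s \cite{E88} also raised the question of what happens as $c$
approaches $1/4$. Following Potechin \cite{P}, let $\gamma(n,f) =
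h(n,\frac14-\frac fn)$, so that the graphs now have at least
$n^2/4-fn$ edges. A construction of Erd\H{o}s gives $\gamma(n,f) =
O(n/\sqrt f)$. Bollob\'as and Nikiforov \cite{BN} showed that it is
asymptotically optimal when $f$ tends to infinity and stays below
$n^{2/5}$. Potechin proved that $\gamma(n,f) = \Omega(\min\{n/\sqrt f,
(n/f)^2\})$, which determines the order of magnitude for $f \leq
n^{2/3}$. On the other hand, Fox and Loh remarked that the order
$n/\sqrt f$ is no longer correct at $f=n^{1-\alpha}$, for some
unspecified $\alpha>0$. Our next theorem places the change between the
exponents $3/4$ and $4/5$.

\begin{theorem}
  \label{thm:polynomial}
  \begin{enumerate}
  \item[(i)] If $2 \leq f \leq n/200$, then
    \begin{displaymath}
      10^{-9} \min\left\{ \frac{n}{\sqrt f} \,,\,
        \left(\frac nf\right)^{5/2} \right\}
      \leq \gamma(n,f) \leq \frac{2n}{\sqrt f} \,.
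    \end{displaymath}
    In particular, $\gamma(n,f) = \Theta(n/\sqrt f)$ for $2 \leq f
    \leq n^{3/4}$.
  \item[(ii)] For every $0<\delta<1/5$ there is $\epsilon>0$ such that
    $\gamma(n,f) \leq n^{1-\epsilon}/\sqrt f$ whenever $n$ is
    sufficiently large and $n^{4/5+\delta} \leq f \leq n/4$.
  \end{enumerate}
\end{theorem}

Both parts rest on ideas of Alon, Moitra and Sudakov \cite{AMS}. The
lower bound adapts their method of counting short paths of missing
edges, and part (ii) is obtained by blowing up their construction from
error-correcting codes.

Potechin asked whether his lower bound can be merged with that of
Fox. The proof of Theorem \ref{thm:main} does this, and shows that
$\gamma(n,f)$ exceeds every fixed power of $n/f$ when $n/f$ grows
slowly enough.

\begin{theorem}
  \label{thm:merged}
  Let $1 \leq f \leq n/6000$, and suppose that
  \begin{displaymath}
    k = \log^* n - \log^*\big(\max\{n/f, \log^* n\}\big) - 2
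  \end{displaymath}
  is positive. Then $\gamma(n,f) \geq \big(\frac{kn}{6000 f}\big)^k$.
\end{theorem}

We end the introduction with the idea behind Theorems \ref{thm:main}
and \ref{thm:merged}. As in \cite{F}, we refine a partition about
$\log^* n$ times and follow the growth of an entropy. In Fox's
argument each refinement gains a constant, and the total available is
about $\log h$. Here we choose a random triangle $xyz$ in which $xy$
is a uniformly random edge, and keep separate accounts for the pairs
$xy$ and $xz$. The second account can still absorb about $\log h$, but
the first can absorb only a constant, because the graph is dense.
Since $y$ and $z$ have few common neighbors, a regular refinement must
separate their neighborhoods. If this changes the first account by
only $\psi$, then the parts avoided by $y$ have measure $O(\psi)$. The
neighborhood of $z$ is squeezed into those parts, and so the second
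account grows by about $\log(1/\psi)$. Over $k$ refinements the
average of $\psi$ is $O(1/k)$, which gives $\log h \geq k\log k -
O(k)$.

\section{Tools}
\label{sec:tools}

For a function $u$ on a finite nonempty set $P$, we write $\avg_P u$
for its average. For functions on a set $A$, let $\langle u,v\rangle =
\avg_A(uv)$ and $\|u\|^2 = \langle u,u\rangle$. If $\cP$ is a
partition of $A$, then $u^{\cP}$ denotes the function which equals
$\avg_P u$ on each part $P \in \cP$. We use the following one-sided
form of the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{lemma}
  \label{lem:regularity}
  Let $(q_y)_{y \in B}$ be a finite nonempty family of functions from
  $A$ to $[0,1]$, and let $\delta>0$. Every partition $\cP$ of $A$ has
  a refinement $\cQ$ with $|\cQ| \leq 2^{1/\delta^2}|\cP|$ such that
  for every $S \subset A$,
  \begin{displaymath}
    \frac{1}{|B|} \sum_{y \in B}
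    \big\langle q_y - q_y^{\cQ}, 1_S \big\rangle^2 \leq \delta^2 \,.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, Start with $\cQ=\cP$. If some $S$ violates
the inequality, split every part along $S$ to obtain $\cQ'$. As $1_S$
is constant on the parts of $\cQ'$, the Cauchy--Schwarz inequality
gives
\begin{displaymath}
  \big\langle q_y - q_y^{\cQ}, 1_S \big\rangle^2
  = \big\langle q_y^{\cQ'} - q_y^{\cQ}, 1_S \big\rangle^2
  \leq \big\|q_y^{\cQ'} - q_y^{\cQ}\big\|^2
  = \big\|q_y^{\cQ'}\big\|^2 - \big\|q_y^{\cQ}\big\|^2 \,.
\end{displaymath}
So the average over $y$ of $\|q_y^{\cQ}\|^2$, which lies in $[0,1]$,
increases by more than $\delta^2$. This can happen at most
$1/\delta^2$ times, and each time the number of parts at most
doubles. \hfill $\Box$

\vspace{2mm}

Entropy enters through Gibbs' inequality. As usual, $0\log 0=0$.

\begin{lemma}
  \label{lem:gibbs}
  Let $F \geq 0$ and $w>0$ be functions on $P$, with $\avg_P F=1$.
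  Then
  \begin{displaymath}
    \avg_P (F \log F) \geq \avg_P (F \log w) - \log \avg_P w \,.
  \end{displaymath}
\end{lemma}

This follows by applying Jensen's inequality to $\log(w/F)$ under the
probability measure with density $F$. Near the threshold we also need
two classical results, the first of which was mentioned in the
introduction.

\begin{theorem}[Edwards \cite{Ed}; Khad\v{z}iivanov and Nikiforov \cite{KN}]
  \label{thm:edwards}
  A graph with $m$ vertices and more than $m^2/4$ edges has booksize
  at least $m/6$.
\end{theorem}

\begin{theorem}[Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}]
  \label{thm:aes}
  A triangle-free graph with $m$ vertices and minimum degree greater
  than $2m/5$ is bipartite.
\end{theorem}

\section{The lower bound}
\label{sec:lower}

Theorems \ref{thm:main} and \ref{thm:merged} are both consequences of
the following statement, in which the sets $A$ and $B$ may overlap.

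\begin{proposition}
  \label{prop:main}
  Let $G$ be an $n$-vertex graph with booksize $h$ in which every edge
  lies in a triangle. Let $A$ and $B$ be sets of at least $n/3$
  vertices each, and suppose that at least $e^{-\lambda}|A||B|$ of the
  pairs in $A \times B$ are adjacent, where $\lambda>0$. Let $k$ be a
  positive integer, and put $M = \max\{10^6, e^{\lambda},
  (k/\lambda)^k\}$. If $k \leq \log^* n - \log^*(M^{72})$, then
  \begin{displaymath}
    h \geq \frac{e^{-\lambda}}{3} \left( \frac{k}{4\lambda} \right)^k .
  \end{displaymath}
\end{proposition}

The conclusion is immediate if $k \leq 4\lambda$ or $h>M$, so we
assume that $k>4\lambda$ and $h \leq M$. Let $\rho=e^{-\lambda}$ and
$\epsilon=\lambda/k$, and note that both are at least $1/M$. The
notation below is fixed until the proposition is proved.

\vspace{2mm}

\noindent \textbf{Setup.}\, Let $E$ be the set of adjacent pairs in $A
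\times B$, so that $|E| \geq \rho|A||B| \geq \rho n^2/9$. For each
pair in $E$, fix a common neighbor and call it the \emph{apex}\/ of
the pair. Choose $(x,y) \in E$ uniformly at random, and let $z$ be its
apex. For $b \in B$, let $q_b$ be the indicator function on $A$ of the
neighborhood $N(b)$. For a vertex $w$ and $a \in A$, let $p_w(a)$ be
the number of pairs $(a,b) \in E$ with apex $w$. Then
\begin{displaymath}
  \pr{x=a,\ y=b} = \frac{q_b(a)}{|E|} \,, \qquad
  \pr{x=a,\ z=w} = \frac{p_w(a)}{|E|} \,.
\end{displaymath}
The bound on the booksize gives
\begin{equation}
  \label{eq:book}
  p_w \leq h \cdot 1_{N(w)} \qquad \text{and} \qquad
  \pr{y=b,\ z=w} \leq \frac{h}{|E|} \,.
\end{equation}
To each partition $\cP$ of $A$ we assign the two potentials
\begin{displaymath}
  \Phi(\cP) = \E{\log p_z^{\cP}(x)} , \qquad
  \Psi(\cP) = \E{\log q_y^{\cP}(x)} .
\end{displaymath}

\vspace{2mm}

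We first record how much room each potential has.

\begin{lemma}
  \label{lem:range}
  For every partition $\cP$ of $A$, we have $\log(\rho/3) \leq
  \Phi(\cP) \leq \log h$ and $-\lambda \leq \Psi(\cP) \leq 0$.
  Moreover, $\pr{q_y^{\cP}(x) < \theta\rho} \leq \theta$ for every
  $\theta>0$.
\end{lemma}

\noindent \textbf{Proof.}\, The upper bounds hold because $p_w \leq h$
and $q_b \leq 1$. If $q_b$ does not vanish on a part $P$, then the sum
of $q_b/q_b^{\cP}$ over $P$ equals $|P|$, and the same holds for
$p_w$. Therefore
\begin{displaymath}
  \E{\frac{1}{q_y^{\cP}(x)}} \leq \frac{|A||B|}{|E|} \leq \frac1\rho \,,
  \qquad
  \E{\frac{1}{p_z^{\cP}(x)}} \leq \frac{|A|\,n}{|E|} \leq \frac3\rho \,.
\end{displaymath}
The lower bounds now follow from Jensen's inequality, and the last
claim from Markov's inequality. \hfill $\Box$

\vspace{2mm}

Next we resample $x$ within its part, remembering $z$ but forgetting
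$y$. Given a partition $\cP$, let $P$ be the part which contains $x$.
Conditionally on $(x,y,z)$, let $x'$ be a random vertex of $P$ chosen
with probability proportional to $p_z$. The following lemma says that,
after a suitable refinement, $x'$ almost always lands where the
neighbors of $y$ are scarce.

\begin{lemma}
  \label{lem:separate}
  Suppose that $M^{18} \leq K \leq n^{2/3}$ and $|\cP| \leq K$. Then
  $\cP$ has a refinement $\cQ$ with $|\cQ| \leq e^{K^3}$ such that
  \begin{displaymath}
    \pr{ q_y^{\cQ}(x') > \tfrac{1}{10}\, q_y^{\cP}(x') }
    \leq \frac{1}{4M} \,.
  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, Let $\cQ$ be given by Lemma
\ref{lem:regularity} with $\delta=K^{-3/2}$. Then $|\cQ| \leq
K2^{K^3} \leq e^{K^3}$, and $\delta n \geq 1$. Define
\begin{displaymath}
  T = \sum_{a \in N(z) \cap A} q_y^{\cQ}(a) \,, \qquad
  r(b,w) = \big| \big\langle q_b - q_b^{\cQ}, 1_{N(w) \cap A}
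  \big\rangle \big| \,.
\end{displaymath}
The vertices $y$ and $z$ are adjacent, so they have at most $h$ common
neighbors, and hence $T \leq h + |A|\, r(y,z)$. By the choice of $\cQ$
and the Cauchy--Schwarz inequality, $\sum_{b \in B} r(b,w) \leq
\delta|B|$ for each $w$. Using \eqref{eq:book}, we obtain
\begin{equation}
  \label{eq:T}
  \E{T} \leq h + |A| \cdot \frac{h}{|E|} \cdot n\delta|B|
  \leq \frac{2h\delta n}{\rho} \,.
\end{equation}

Let $\theta=1/(12M)$ and $m = \sum_{a \in P} p_z(a)$. The random pair
$(z,P)$ has at most $nK$ possible values, and the probability of each
is the corresponding value of $m/|E|$. So the event $\mathcal G$ that
$m \geq \theta|E|/(nK)$ fails with probability at most $\theta$. When
$\mathcal G$ holds, \eqref{eq:book} gives
\begin{displaymath}
  \E{q_y^{\cQ}(x') \mid x,y,z}
  = \frac1m \sum_{a \in P} p_z(a)\, q_y^{\cQ}(a)
  \leq \frac{hT}{m}
  \leq \frac{9hKT}{\theta\rho n} \,.
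\end{displaymath}
By \eqref{eq:T} and Markov's inequality, the probability that
$\mathcal G$ holds and $q_y^{\cQ}(x') > \theta\rho/10$ is therefore at
most
\begin{displaymath}
  \frac{180\, h^2 K\delta}{\theta^2\rho^3}
  \leq \frac{25920\, M^7}{K^{1/2}}
  \leq \frac{25920}{M^2}
  \leq \theta \,.
\end{displaymath}
Finally, $q_y^{\cP}(x') = q_y^{\cP}(x)$, and by Lemma \ref{lem:range}
this is less than $\theta\rho$ with probability at most $\theta$. The
event in the statement thus has probability at most $3\theta =
1/(4M)$. \hfill $\Box$

\vspace{2mm}

This separation forces a tradeoff between the two potentials. The less
$\Psi$ increases, the more $\Phi$ must increase.

\begin{lemma}
  \label{lem:tradeoff}
  Let $\cP$ and $\cQ$ be as in Lemma \ref{lem:separate}, and let $\psi
  = \Psi(\cQ)-\Psi(\cP)$. Then $\psi \geq 0$ and
  \begin{displaymath}
    \Phi(\cQ)-\Phi(\cP) \geq \log \frac{1}{2(\psi+\epsilon)} \,.
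  \end{displaymath}
\end{lemma}

\noindent \textbf{Proof.}\, On the random part $P$, consider the
functions $F = p_z^{\cQ}/p_z^{\cP}$ and $H = q_y^{\cQ}/q_y^{\cP}$.
Each has average $1$ on $P$ and is constant on the parts of $\cQ$.
Conditionally on $(z,P)$, the vertex $x$ is distributed on $P$ in
proportion to $p_z$. Conditionally on $(y,P)$, it is distributed in
proportion to $q_y$. It follows that
\begin{displaymath}
  \Phi(\cQ)-\Phi(\cP) = \E{\avg_P (F\log F)} , \qquad
  \psi = \E{\avg_P (H \log H)} = \E{\avg_P \varphi(H)} ,
\end{displaymath}
where $\varphi(t) = t\log t - t + 1$. As $\varphi$ is nonnegative,
$\psi \geq 0$.

Apply Lemma \ref{lem:gibbs} with $w = \varphi(H)+\epsilon$. Since $w$
is constant on the parts of $\cQ$, the quantity $\avg_P(F\log w)$ is
the conditional expectation of $\log w(x')$ given $(x,y,z)$. Taking
expectations and using the concavity of the logarithm, we find that
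\begin{displaymath}
  \Phi(\cQ)-\Phi(\cP) \geq \E{\log w(x')} - \log(\psi+\epsilon) \,.
\end{displaymath}
The function $\varphi$ decreases on $[0,1]$, so $w(x') \geq
\varphi(1/10) > 2/3$ whenever $H(x') \leq 1/10$. By Lemma
\ref{lem:separate}, this fails with probability at most $1/(4M)$, and
in any case $w(x') \geq \epsilon \geq 1/M$. Hence
\begin{displaymath}
  \E{\log w(x')} \geq \log\frac23 - \frac{\log M}{4M} > -\log 2 \,,
\end{displaymath}
as required. \hfill $\Box$

\vspace{2mm}

\noindent \textbf{Proof of Proposition \ref{prop:main}.}\, Let
$K_0=M^{18}$ and $K_{j+1}=e^{K_j^3}$. Since $K_{j+1}^4 \leq
e^{K_j^4}$, we have $\log^*(K_j^4) \leq j+\log^*(M^{72})$. For $j<k$
this is less than $\log^* n$, and so $K_j^4<n$. Starting from the
trivial partition $\cP_0=\{A\}$, we may therefore apply Lemma
\ref{lem:separate} $k$ times, obtaining partitions
$\cP_1,\ldots,\cP_k$ with $|\cP_j| \leq K_j$.

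Let $\psi_j = \Psi(\cP_j)-\Psi(\cP_{j-1})$. By Lemma \ref{lem:range},
$\sum_j (\psi_j+\epsilon) \leq \lambda+k\epsilon = 2\lambda$. Lemmas
\ref{lem:range} and \ref{lem:tradeoff}, together with the inequality
of arithmetic and geometric means, now give
\begin{displaymath}
  \log\frac{3h}{\rho}
  \geq \Phi(\cP_k)-\Phi(\cP_0)
  \geq \sum_{j=1}^k \log\frac{1}{2(\psi_j+\epsilon)}
  \geq k\log\frac{k}{4\lambda} \,,
\end{displaymath}
which is the desired bound. \hfill $\Box$

\vspace{2mm}

\noindent \textbf{Proof of Theorem \ref{thm:main}.}\, Take both $A$
and $B$ to be the whole vertex set, and let $\lambda = \log(1/(2c)) >
\log 2$. Write $L=\log^* n$, and let $k = L-\log^* L-2$. For large $n$
we have $M \leq (2L)^L$, so $\log(M^{72}) \leq e^L$ and
$\log^*(M^{72}) \leq \log^* L+2$. Thus Proposition \ref{prop:main}
applies, and shows that
\begin{displaymath}
  h(n,c) \geq \frac{2c}{3}
  \left( \frac{k}{4\log(1/(2c))} \right)^k = L^{(1-o(1))L} \,,
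\end{displaymath}
completing the proof. \hfill $\Box$

\section{Near the threshold}
\label{sec:threshold}

A graph with nearly $n^2/4$ edges and small booksize consists of an
almost complete bipartite graph and a few further vertices. Statements
of this kind appear in both \cite{BN} and \cite{P}. We include a short
proof of the version that we use.

\begin{lemma}
  \label{lem:structure}
  Let $1 \leq f \leq n/200$, and let $G$ be an $n$-vertex graph with
  at least $n^2/4-fn$ edges and booksize at most $n/20$. Then its
  vertex set has a partition $A \cup B \cup Z$ in which $A$ and $B$
  are independent sets of size at least $n/3$, $|Z| \leq 20f$, and at
  most $9fn$ pairs in $A \times B$ are nonadjacent.
\end{lemma}

\noindent \textbf{Proof.}\, For as long as possible, delete a vertex
whose degree is at most $2/5$ of the current number of vertices. After
$j$ deletions, at least $n^2/4-fn-2jn/5$ edges remain. This exceeds
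$(n-j)^2/4$ by $jn/10-fn-j^2/4$, which is positive for $j=\lceil
20f\rceil<n/5$. If the process lasted that long, Theorem
\ref{thm:edwards} would give a booksize greater than $n/20$. So the
set $Z$ of deleted vertices has size at most $20f$.

The remaining graph has $m \geq 0.9n$ vertices and minimum degree
greater than $2m/5$. If it had a triangle, then the numbers of common
neighbors of its three edges would add up to more than $3 \cdot 2m/5 -
m = m/5$. One of them would exceed $m/15>n/20$, which is impossible.
By Theorem \ref{thm:aes} the remaining graph is bipartite, and its
parts $A$ and $B$ have size greater than $2m/5>n/3$. It has at least
$n^2/4-9fn$ edges, while $|A||B| \leq n^2/4$. \hfill $\Box$

\vspace{2mm}

\noindent \textbf{Proof of Theorem \ref{thm:merged}.}\, Let $G$ be a
graph attaining $h=\gamma(n,f)$. Put $\lambda=162f/n$ and $R =
\max\{n/f,\log^* n\} \geq 6000$. We have $k \leq R$ and $k/\lambda
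\leq R^2$, so the parameter $M$ of Proposition \ref{prop:main} is at
most $R^{2R}$. Hence $\log(M^{72}) \leq e^R$, and $k \leq \log^* n -
\log^*(M^{72})$. In particular $M^{72}<n$, so if $h>n/20$ then $h>M
\geq (k/\lambda)^k$ and we are done.

Otherwise, take $A$ and $B$ from Lemma \ref{lem:structure}. The
proportion of adjacent pairs in $A \times B$ is at least $1-81f/n \geq
e^{-\lambda}$. As $\lambda<1$, Proposition \ref{prop:main} gives
\begin{displaymath}
  h \geq \frac19 \left( \frac{kn}{648f} \right)^k
  \geq \left( \frac{kn}{6000f} \right)^k ,
\end{displaymath}
as claimed. \hfill $\Box$

\vspace{2mm}

Both upper bounds in Theorem \ref{thm:polynomial} come from the
following standard way of turning induced matchings into triangles.

\begin{lemma}
  \label{lem:blowup}
  Let $H$ be a bipartite graph with $N$ vertices on each side and at
  least $(1-\mu)N^2$ edges, whose edge set is partitioned into $t$
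  nonempty induced matchings. If $n \geq t+2N$ and $f \geq t/2+\mu
  n+1$, then $\gamma(n,f) \leq n/N$.
\end{lemma}

\noindent \textbf{Proof.}\, Divide $n-t$ vertices as evenly as
possible into two sides, and divide each side as evenly as possible
into $N$ blocks. The blocks are nonempty and have size at most $n/N$.
Identify them with the vertices of $H$, and join two blocks completely
if they are adjacent in $H$. For each matching, add one new vertex
which is joined to all the blocks that the matching covers.

An edge between two blocks lies in exactly one triangle. Because the
matchings are induced, the triangles on an edge at a new vertex
correspond to the vertices of a single block. The number of edges is
at least $\lfloor (n-t)^2/4 \rfloor - \mu n^2 \geq n^2/4-fn$. \hfill
$\Box$

\vspace{2mm}

\noindent \textbf{Proof of Theorem \ref{thm:polynomial}(i).}\, For the
upper bound, apply Lemma \ref{lem:blowup} to the complete bipartite
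graph with $N=\lfloor\sqrt f\rfloor$, regarding each edge as a
matching. This is the construction of Erd\H{o}s.

For the lower bound, let $G$ attain $h=\gamma(n,f)$. We may assume
that $h \leq n/20$, and take $A$, $B$ and $Z$ from Lemma
\ref{lem:structure}. Call a nonadjacent pair in $A \times B$
\emph{missing}. Let $A' \subset A$ and $B' \subset B$ consist of the
vertices which lie in at most $900f$ missing pairs. This discards at
most $n/100$ vertices from each side, so there are at least
$(0.32n)^2-9fn \geq n^2/20$ edges between $A'$ and $B'$. Each of them
forms a triangle with a vertex of $Z$.

For $z \in Z$, let $A_z = N(z) \cap A'$ and $B_z = N(z) \cap B'$. The
bipartite graph between $A_z$ and $B_z$ has maximum degree at most
$h$, and so has at most $h\min\{|A_z|,|B_z|\}$ edges. Put
$s=n^2/(800fh)$. The vertices $z$ with $\min\{|A_z|,|B_z|\}<s$
together account for at most $20f \cdot hs = n^2/40$ edges. Therefore
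at least $n^2/40$ edges $ab$ lie in $A_z \times B_z$ for some $z$ with
$|A_z|,|B_z| \geq s$.

If $s \leq 6h$, then $h \geq n/(70\sqrt f)$, so suppose that $s>6h$.
Fix such an edge $ab$ and vertex $z$. At least $s-h$ vertices $b' \in
B_z$ are nonadjacent to $a$. For each of these, at least $s-2h$
vertices $a' \in A_z$ are nonadjacent to both $b'$ and $b$. This
produces at least $s^2/2$ walks $a,b',a',b$ along missing pairs. On
the other hand, there are at most $n(900f)^3$ such walks in $A' \cup
B'$ altogether. Hence
\begin{displaymath}
  \frac{n^2}{40} \cdot \frac{s^2}{2} \leq n(900f)^3 \,,
\end{displaymath}
and substituting the value of $s$ gives $h \geq 10^{-9}(n/f)^{5/2}$.
\hfill $\Box$

\vspace{2mm}

\noindent \textbf{Proof of Theorem \ref{thm:polynomial}(ii).}\, We use
a bipartite form of the coding construction in \cite{AMS}. Let
$\sigma=4/5+\delta$, so that $2(1-\sigma)/\sigma<1/2$, and let $H_2$
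denote the binary entropy function. Choose $\beta<1/2$, and then a
large integer $q$, such that
\begin{displaymath}
  \beta' := \beta - \frac{\log 2}{\log q} > \frac{2(1-\sigma)}{\sigma}
  \qquad \text{and} \qquad
  \left(1+\frac1q\right) 2^{H_2(\beta)-1} < 1 \,.
\end{displaymath}
For $N=q^d$, let $H$ be the bipartite graph on two copies of $[q]^d$
in which $a$ and $b$ are adjacent when they agree in fewer than $\beta
d$ coordinates. The proportion of nonadjacent pairs is $\mu \leq 2^d
q^{-\beta d} = N^{-\beta'}$.

The \emph{type}\/ of an edge $(a,b)$ is the sequence of multisets
$\{a_i,b_i\}$, and there are at most $(q(q+1)/2)^d$ types. Any other
edge $(a',b')$ of the same type arises by exchanging $a_i$ and $b_i$
on a nonempty set $S$ of coordinates where they differ. Then $a \neq
a'$ and $b \neq b'$, while $a$ agrees with $b'$ on $S$, and $a'$
agrees with $b$ on $S$. So if $|S| \geq \beta d$, then neither
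$(a,b')$ nor $(a',b)$ is an edge. There are fewer than
$2^{H_2(\beta)d}$ nonempty sets $S$ with $|S|<\beta d$, and hence
greedy coloring splits the edges of each type into at most
$2^{H_2(\beta)d}$ induced matchings. The total number of matchings is
\begin{displaymath}
  t \leq N^2 \left( \left(1+\frac1q\right) 2^{H_2(\beta)-1} \right)^d
  \leq N^{2-\kappa}
\end{displaymath}
for some $0<\kappa \leq 1$ which depends only on $\delta$.

Now let $N$ be the largest power of $q$ not exceeding
$f^{1/(2-\kappa)}$. Then $t \leq f$ and $t+2N \leq 3f \leq n$. Also
$\mu n \leq q f^{1/\sigma-\beta'/2} = o(f)$, by the choice of
$\beta'$. For large $n$, Lemma \ref{lem:blowup} therefore gives
\begin{displaymath}
  \gamma(n,f) \leq \frac nN \leq \frac{qn}{f^{1/2+\kappa/4}}
  \leq \frac{n^{1-\kappa/6}}{\sqrt f} \,,
\end{displaymath}
which completes the proof. \hfill $\Box$

\vspace{2mm}

\noindent \textbf{Remark 1.}\, Theorem \ref{thm:main} also limits
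dense Ruzsa--Szemer\'edi graphs. Suppose that an $N$-vertex graph with
at least $cN^2$ edges is the edge-disjoint union of $t$ induced
matchings of size $r$. Apply the construction of Lemma
\ref{lem:blowup} to its bipartite double cover, using blocks of size
$g=\lceil t/N \rceil \leq 2N/r$. The result has $n$ vertices, where $N
\leq n \leq 3gN$. It has at least $2cn^2/9$ edges, each in a triangle,
and its booksize is $g$. Consequently, for fixed $c$,
\begin{displaymath}
  r \leq \frac{N}{(\log^* N)^{(1-o(1))\log^* N}} \,.
\end{displaymath}

\vspace{2mm}

\noindent \textbf{Remark 2.}\, The tower in Theorem \ref{thm:main}
comes only from Lemma \ref{lem:separate}, where $K$ parts become
$e^{K^3}$ parts. Lemma \ref{lem:tradeoff} does not depend on how the
refinement was found, so a cheaper refinement with the same separation
property would improve the theorem directly. We do not know whether
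one exists. We also do not know where between $3/4$ and $4/5$ the
transition in Theorem \ref{thm:polynomial} occurs.

\end{document}
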